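\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Opt}{\mathrm{OPT}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\I}{\mathcal I}
\newcommand{\Levels}{\textnormal{\texttt{Levels}}}
\newcommand{\Lazy}{\textnormal{\texttt{LazyCenters}}}
\newcommand{\Sparsifier}{\textnormal{\texttt{Sparsifier}}}
\newcommand{\Rebuild}{\textnormal{\texttt{Rebuild}}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1:}}

\title{A Short Proof of Almost Optimal Fully Dynamic\\ $k$-Center Clustering with Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the \emph{metric $k$-center} problem under point insertions and deletions. Bhattacharya, Costa, Farokhnejad, Lattanzi and Parotsidis [ICML'25] proved that a $20$-approximation can be maintained against an oblivious adversary with $O(k\log^5 n\log\Delta)$ update time and $O(1)$ recourse, both expected and amortized. Their proof relies on an algorithm for dynamic maximal independent set. We give a short proof that uses only the triangle inequality, counting and a union bound. It yields the same ratio with $O(k\log^3 n\log\Delta)$ amortized update time and amortized recourse at most $8$, even against an adaptive adversary. The new ingredient is a rule for choosing centers from the nested nets of \L\k{a}cki et al.~[SODA'24]: \emph{a point is forced into the solution only when it is at least two levels above the lowest center}.
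\end{abstract}

\section{Introduction}

A clustering summarizes a dataset by a few representative points. In the \emph{$k$-center} problem, the dataset is a metric space $(V,d)$. The representatives form a set $S\subseteq V$ of at most $k$ \emph{centers}, and their cost $\cl(S,V):=\max_{x\in V}d(x,S)$ should be as small as possible.

\head{The dynamic setting}
Suppose that $V$ changes by \emph{updates}, each inserting or deleting one point. An algorithm that maintains $S$ is judged by (I) its \emph{approximation ratio}, (II) its \emph{update time}, and (III) its \emph{recourse}, the number of points that enter or leave $S$ per update.

\head{The state-of-the-art for dynamic $k$-center}
The static problem has a $2$-approximation \cite{Gon85,HS86}. Bateni et al.~\cite{BEF23} maintain a $(2+\epsilon)$-approximation in $\tilde O(k/\epsilon)$ update time, without controlling the recourse.\footnote{Here $n$ bounds the number of points, $\Delta$ bounds the aspect ratio, and $\tilde O$ omits factors polylogarithmic in both.} Constant worst-case recourse, with update time polynomial in $n$, was achieved by \L\k{a}cki et al.~\cite{LHG24} with ratio $24$ and by Forster and Skarlatos~\cite{FS25} with ratio $50$. The former maintain two rank functions linked by a ``leveled forest''. The latter maintain three kinds of clusters and shift centers along chains of them.

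Bhattacharya et al.~\cite{BCFLP25} were the first to combine a constant ratio, $\tilde O(k)$ update time and constant recourse. They sparsify the input as in \cite{BCLP23}. On the result they run $O(\log\Delta)$ copies of the dynamic maximal independent set (MIS) algorithm of \cite{BDH19}, whose recourse is bounded in \cite{CHK16}. Grilnberger and Skarlatos~\cite{GS26} later obtained worst-case bounds against an adaptive adversary, with ratio $O(1)$, by deamortizing the sparsifier and accelerating \cite{FS25}. Each of these routes to constant recourse passes through a substantial data structure.

\begin{center}
\fbox{\parbox{0.88\linewidth}{\centering\textbf{Q: Does the theorem of \cite{BCFLP25} have a short proof from first principles?}}}
\end{center}

\head{Our contribution}
We give such a proof. It keeps the approximation ratio and improves the other two bounds.

\begin{theorem}[informal]
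A $20$-approximation for dynamic $k$-center can be maintained with $O(k\log^3 n\log\Delta)$ amortized update time and amortized recourse at most $8$.
\end{theorem}

The part of the algorithm that controls the recourse is deterministic. Apart from the solution, it stores two integers per point, and it is implemented by linear scans. No result from the literature is used as a black box. Appendix~\ref{app:table} compares the known bounds.

\head{Related work}
Chan et al.~\cite{CGS18} gave the first fully dynamic algorithm for $k$-center, and Lattanzi and Vassilvitskii~\cite{LV17} initiated the study of recourse in clustering. Geometrically growing distance thresholds appear in the doubling algorithm of \cite{CCFM97}, and nested nets are used for dynamic $k$-center in doubling metrics in \cite{GHL21}. Fichtenberger et al.~\cite{FHW21} run a linear-time algorithm on top of a bicriteria solution. Our counters, and our replacement of a deleted representative by another member of its group, also appear in their work. Recent papers treat points with lifetimes \cite{MPPP26} and worst-case bounds for $k$-median \cite{Fan26}.

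\subsection{Technical Overview}

We keep the two-stage plan of \cite{BCFLP25}: reduce the input to $\tilde O(k)$ points, and run a low-recourse algorithm on those.

\head{The basic algorithm of \cite{LHG24}}
Give each point a level that never decreases, so that the points of level at least $i$ form a net at scale $2^i$. The $k$ highest points are then a good solution, but one deletion can raise many points at once. \L\k{a}cki et al.\ observe that only one of these can cross two given consecutive levels, and they build their leveled forest on this fact. Section~\ref{sec:levels} reproves what we need from their work. In a footnote, they also state the belief that the $k$ highest points have constant amortized recourse.

\head{Obtaining good recourse}
We allow one level of slack, which makes the amortization immediate. Let $\theta$ be the lowest level of a center. We insist only on the points of level at least $\theta+2$, and then trim or fill the solution to size $k$ greedily. Whenever $\theta$ changes, the solution turns out to consist of $k$ highest points. So while $\theta$ stays fixed, any old point that is forced in has climbed two levels, and a deletion pays for it.

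\begin{theorem}\label{thm:core}
There is a deterministic algorithm that, given an initial point set $U$ followed by $a$ insertions and $b$ deletions, maintains $S\subseteq U$ with $|S|\le k$ such that:
\begin{enumerate}
\item[(i)] after initialization and after each update, $\cl(S,U)\le 16\,\Opt_k(V)$ for every finite $V\supseteq U$;
\item[(ii)] after initialization, at most $2a+3b$ additions are made to $S$;
\item[(iii)] the total time is $O(m^2\log\Delta)$, where $m$ is the initial size of $U$ plus $a$.
\end{enumerate}
\end{theorem}

\head{Obtaining good update time}
We use the successive sampling of Mettu and Plaxton~\cite{MP04}, maintained lazily as in \cite{BCLP23,BCFLP25}. We fix the layer sizes in advance and rebuild on the binary schedule of Bentley and Saxe~\cite{BS80}, so that one counting argument proves correctness. Rebuilds are $\Theta(k\log n)$ updates apart, and at each of them we simply restart the algorithm of Theorem~\ref{thm:core}. This adds at most $k$ centers, so the recourse of a rebuild needs no analysis. We borrow this last device from the buffered sparsifier in the appendix of \cite{BCFLP25}.

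\begin{theorem}\label{thm:main}
Fix a constant $c\ge1$. Let $V$ be initially empty and never contain more than $n$ points. There is a randomized algorithm that maintains $S\subseteq V$ with $|S|\le k$ such that, even against an adaptive adversary:
\begin{enumerate}
\item[(i)] for each $t$, after update $t$ we have $\cl(S,V)\le 20\,\Opt_k(V)$ with probability at least $1-n^{-c}$;
\item[(ii)] for each $T$ and every outcome of the random choices, the first $T$ updates take $O(Tk\log^3 n\log\Delta)$ time and have total recourse at most $8T$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} implies the main theorem of \cite{BCFLP25} (Theorem~1.1 there, stated formally as Theorem~1.3), as well as the recourse bound $8+\epsilon$ from its appendix. We bypass, and do not reprove, its intermediate $8$-approximation with $\tilde O(n)$ expected worst-case update time.
\end{remark}

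\subsection{Preliminaries and Notations}

All points come from a fixed metric space, and a distance query takes constant time. A point that is deleted and inserted again counts as a new point. An adaptive adversary may choose each update after seeing all earlier random choices.

As in \cite{BCFLP25}, we are given bounds $d_{\min}$ and $d_{\max}$ on the non-zero distances. We put $\Delta:=\max(2,d_{\max}/d_{\min})$ and rescale so that \emph{all non-zero distances lie in $[8,8\Delta]$}. We also assume that the bound $n\ge2$ is given; Remark~\ref{rem:n} removes this assumption.

We write $d(x,S):=\min_{y\in S}d(x,y)$, and let $\Opt_k(V)$ be the minimum of $\cl(S,V)$ over $S\subseteq V$ with $|S|\le k$. The cost on an empty space is $0$. An optimal solution partitions $V$ into at most $k$ \emph{optimal clusters}, each of diameter at most $2\,\Opt_k(V)$. If $S^{(t)}$ is the solution after update $t$, the recourse of that update is the size of the symmetric difference $S^{(t-1)}\oplus S^{(t)}$.

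\section{Our Dynamic Algorithm (Theorem~\ref{thm:core})}

We first describe the levels, and then the rule that selects the centers.

\subsection{The Algorithm \Levels}\label{sec:levels}

Let $\tau:=\lceil\log_2\Delta\rceil+4$. Each point $x\in U$ has a \emph{level} $\ell(x)\in\{0,\dots,\tau\}$, which starts at $0$. We say that $y\in U$ \emph{blocks} $x$ if
\[
\ell(y)>\ell(x)\qquad\text{and}\qquad d(x,y)\le 2^{\ell(x)+1}.
\]
Initially and after each update, \Levels{} does the following: \emph{while some point of level less than $\tau$ has no blocker, raise its level by one}. Thus levels never decrease. Let $\I_i:=\{x\in U:\ell(x)\ge i\}$. The next two lemmas refer to moments when this loop has finished.

\begin{lemma}\label{lem:net}
For $1\le i\le\tau$, distinct points of $\I_i$ are more than $2^i$ apart, and $\cl(\I_i,U)<2^{i+1}$.
\end{lemma}

\begin{proof}
Let $x,y\in\I_i$, where $x$ reached level $i$ after $y$. When $x$ was raised from level $i-1$, it was not blocked by $y$, so $d(x,y)>2^i$. For the second claim, start at any point and move to a blocker until $\I_i$ is reached. The level increases at each move, so the distance travelled is at most $2+4+\dots+2^i<2^{i+1}$.
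\end{proof}

\begin{lemma}\label{lem:climb}
Let $i\ge0$, and consider two moments with $b$ deletions between them. At most $b$ points have level at most $i$ at the first moment and level at least $i+2$ at the second.
\end{lemma}

\begin{proof}
Let $x$ be such a point, with level $j\le i$ at the first moment. Since $j<\tau$, it has a blocker $y$ at that moment; assign $x$ to $y$. If $y$ were still present at the second moment, then $x$ and $y$ would be points of $\I_{j+1}$ at distance at most $2^{j+1}$, contradicting Lemma~\ref{lem:net}. So $y$ is one of the $b$ deleted points. Two points assigned to the same $y$ are within $2\cdot2^{i+1}=2^{i+2}$ of each other, so they cannot both lie in $\I_{i+2}$. Hence the assignment is injective.
\end{proof}

\subsection{Our Algorithm: \Lazy}

The algorithm keeps a set $S$ of $\min(k,|U|)$ centers, initially the points of highest level. Ties are always broken arbitrarily. The \emph{floor} is the lowest level of a center, or $0$ if $S$ is empty. An update is handled as follows, where $\theta$ is the floor \emph{before} the update.
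\begin{enumerate}
\item Apply the update to $U$ (a deleted point also leaves $S$) and run \Levels.
\item Add to $S$ every non-center of level at least $\theta+2$.
\item While $|S|>k$, drop a lowest center. While $|S|<\min(k,|U|)$, add a highest non-center.
\end{enumerate}

\subsection{Analysis of Our Algorithm}

Both the approximation ratio and the recourse follow from one invariant.

\begin{lemma}\label{lem:floor}
Let $\theta$ and $\theta'$ be the floor before and after an update. After the update, every non-center has level at most $\theta'+1$. If $\theta'\ne\theta$, every non-center has level at most $\theta'$.
\end{lemma}

\begin{proof}
We may assume that $U$ is non-empty after the update. After Step~2, centers have level at least $\theta$ and non-centers have level at most $\theta+1$. At most one of the loops in Step~3 runs. If $\theta'<\theta$, a center of level $\theta'$ was added in Step~3 as a highest non-center, so no remaining non-center is higher. If $\theta'\ge\theta$, each non-center either was dropped in Step~3, and so has level at most $\theta'$, or has level at most $\theta+1$. Both claims follow.
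\end{proof}

\head{Approximation ratio}
If $S=U$, the cost is $0$. Otherwise $|S|=k$. Let $x$ be a highest non-center and put $h:=\ell(x)$, so that $\I_{h+1}\subseteq S$. If $h\le1$, Lemma~\ref{lem:net} gives $\cl(S,U)<8$, and hence $\cl(S,U)=0$.

Now let $h\ge2$. By Lemma~\ref{lem:floor}, or by the initial choice of $S$, the $k+1$ points of $S\cup\{x\}$ lie in $\I_{h-1}$. They are therefore more than $2^{h-1}$ apart. In particular $2^{h-1}<8\Delta$, so $h+1\le\tau$. Two of these points lie in the same optimal cluster of $V$, so $2^{h-1}<2\,\Opt_k(V)$. By Lemma~\ref{lem:net},
\[
\cl(S,U)\le\cl(\I_{h+1},U)<2^{h+2}<16\,\Opt_k(V).
\]

\head{Recourse}
Cut the sequence after every update that changes the floor, and call the pieces \emph{epochs}. It suffices to prove the bound $2a+3b$ for one epoch with $a$ insertions and $b$ deletions. Step~3 adds at most one point per update, because an update either removes at most one center or raises $\min(k,|U|)$ by at most one. It remains to prove the following.

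\begin{lemma}
During the epoch, Step~2 makes at most $a+2b$ additions.
\end{lemma}

\begin{proof}
All updates of the epoch begin with the same floor $\theta$. Call a point \emph{high} if its level exceeds $\theta$. We use two facts.
\begin{itemize}
\item[(A)] At the start of the epoch, every high point is a center. This holds by Lemma~\ref{lem:floor} or by the initial choice of $S$.
\item[(B)] No high center is dropped before Step~3 of the last update of the epoch. Indeed, a dropped center is no higher than the resulting floor, which is $\theta$ after each earlier update.
\end{itemize}
A point added by Step~2 is high and stays high. By (B), Step~2 adds it only once. By (A) and (B), it was not high at the start of the epoch. At most $a+b$ of these points are inserted or deleted during the epoch. Each of the others has level at most $\theta$ at the start and at least $\theta+2$ at the end, so there are at most $b$ of them by Lemma~\ref{lem:climb}.
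\end{proof}

\head{Update time}
Store with each point its level and its number of blockers. Inserting, deleting or raising a point affects the blocking relation only on pairs that contain it. So in $O(m)$ time we can correct all counters and look for the next point to raise. There are at most $m(\tau+2)$ such events. Step~2 is one scan of $U$, and so is each iteration in Step~3. There are at most $2m$ updates and, by the recourse bound, $O(m)$ such iterations. The total time is $O(m^2\log\Delta)$, which completes the proof of Theorem~\ref{thm:core}.

\section{Improving the Update Time (Theorem~\ref{thm:main})}

We state what the sparsifier provides, deduce Theorem~\ref{thm:main}, and then construct the sparsifier. Throughout this section,
\[
L:=\lceil\log_2 n\rceil\qquad\text{and}\qquad s:=k\,\lceil 6(c+2)\ln n\rceil .
\]

\subsection{Dynamic Sparsification}

\begin{lemma}\label{lem:sparse}
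There is an algorithm that maintains $U\subseteq V$ with $|U|\le(L+3)s$ such that:
\begin{enumerate}
\item[(i)] for each $t$, after update $t$ we have $\cl(U,V)\le4\,\Opt_k(V)$ with probability at least $1-n^{-c}$, even against an adaptive adversary;
\item[(ii)] if $s\nmid t$ and update $t$ is an insertion, it causes one insertion into $U$; if $s\nmid t$ and it is a deletion, it causes at most one deletion from $U$ and at most one insertion into $U$;
\item[(iii)] the first $T$ updates always take $O(TLs)$ time.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

Maintain $U$ by Lemma~\ref{lem:sparse}, run \Lazy{} on $U$, and output its solution $S$. If $s\nmid t$, pass the changes that update $t$ makes in $U$ to \Lazy. If $s\mid t$, restart \Lazy{} from scratch on the current $U$.

\head{Approximation ratio}
When Lemma~\ref{lem:sparse}(i) holds, the triangle inequality and Theorem~\ref{thm:core}(i) give
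\[
\cl(S,V)\le\cl(U,V)+\cl(S,U)\le(4+16)\,\Opt_k(V).
\]

\head{Recourse}
The at most $T/s$ restarts add at most $kT/s\le T/2$ centers. For the other updates, Theorem~\ref{thm:core}(ii) and Lemma~\ref{lem:sparse}(ii) bound the additions by $2$ per insertion into $V$ plus $2+3=5$ per deletion from $V$. At most half of the updates are deletions, so this is at most $7T/2$. There are thus at most $4T$ additions in all. Since $S$ starts empty, there are no more removals than additions, and the total recourse is at most $8T$.

\head{Update time}
The first run of \Lazy{} involves at most $\min(T,s)$ points. Each of the at most $T/s$ later runs involves at most $(L+4)s$ points. By Theorem~\ref{thm:core}(iii) and Lemma~\ref{lem:sparse}(iii), the total time is $O(TL^2s\log\Delta)=O(Tk\log^3n\log\Delta)$. \qed

\subsection{The Algorithm \Sparsifier{} (Proof of Lemma~\ref{lem:sparse})}

Let $p_i:=2^is$. The algorithm maintains initially empty sets
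\[
V=W_L\supseteq W_{L-1}\supseteq\dots\supseteq W_0 .
\]
For each $i<L$, it also maintains a partition of \emph{layer} $W_{i+1}\setminus W_i$ into at most $s$ \emph{groups}. The output $U$ consists of $W_0$ and one representative from each non-empty group.

\smallskip\noindent\emph{Insertion:} The new point joins every $W_i$.

\smallskip\noindent\emph{Deletion:} The point leaves every set and group that contains it. If it was a representative, any remaining member of its group takes over.

\smallskip\noindent\emph{Reconstruction:} After applying update $t$, go through $i=L-1,\dots,0$ and call $\Rebuild(i)$ if $p_i\mid t$.
\begin{itemize}
\item $\Rebuild(i)$: Discard the groups of layer $i$. If $|W_{i+1}|\le2p_i$, set $W_i:=W_{i+1}$. Otherwise draw a sample $R$ of $s$ independent uniform points from $W_{i+1}$. Let $W_i$ be the $2p_i$ points of $W_{i+1}$ farthest from $R$. Group the other points of $W_{i+1}$ by their nearest point in $R$, and pick a representative in each group.
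\end{itemize}
A call to $\Rebuild(i)$ is followed by calls for all smaller indices, so the sets stay nested and the groups partition the layers. For $i<L$, the set $W_i$ is cut down to at most $2p_i$ points every $p_i$ updates. Also $|W_L|\le n\le p_L$. Hence
\begin{equation}\label{eq:size}
|W_i|\le3p_i\qquad\text{for all $0\le i\le L$, at all times.}
\end{equation}
In particular $|U|\le3s+Ls$.

\subsubsection{Approximation Ratio Analysis}

Consider a call to $\Rebuild(i)$ that draws a sample $R$, and let $W$ be the set $W_{i+1}$ at that moment. For $x\in W$, let $N(x)$ be the $p_i/k$ points of $W$ nearest to $x$, with ties broken before $R$ is drawn. Call the sample \emph{good} if it meets $N(x)$ for every $x\in W$. By \eqref{eq:size} we have $|W|\le6p_i$. So, whatever happened before the call, the sample fails to be good with probability at most
\[
n\Bigl(1-\frac1{6k}\Bigr)^{s}\le n\,e^{-s/(6k)}\le n^{-c-1}.
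\]
Fix $t$. The times of the latest rebuilds of the $L\le n$ layers depend only on $t$. With probability at least $1-n^{-c}$, all samples drawn in these rebuilds are good. Every point of $V$ lies in $W_0$ or in a group, so part~(i) follows from the next lemma.

\begin{lemma}
Let $r:=2\,\Opt_k(V)$ for the current $V$. If the latest call to $\Rebuild(i)$ drew a good sample, then every group of layer $i$ has diameter at most $2r$.
\end{lemma}

\begin{proof}
Let $W$ and $R$ be as in that call. Say that an optimal cluster of the current $V$ is \emph{heavy} if it contains at least $p_i/k$ points of $W$. If $x\in W$ lies in a heavy cluster, then at least $p_i/k$ points of $W$ are within distance $r$ of $x$. Hence so is all of $N(x)$, and $d(x,R)\le r$.

Every other point of $W$ has been deleted since the call, or lies in one of the at most $k$ clusters that are not heavy. There are fewer than $p_i$ points of each kind. Thus fewer than $2p_i$ points of $W$ are farther than $r$ from $R$, and the call put all of them into $W_i$. Each group was therefore created within distance $r$ of a single point of $R$, and since then it has only lost points.
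\end{proof}

\subsubsection{Recourse and Update Time Analysis}

If $s\nmid t$, nothing is rebuilt, so part~(ii) is immediate from the insertion and deletion rules. With the sets and groups stored in balanced search trees, these rules take $O(L\log n)=O(Ls)$ time. By \eqref{eq:size}, $\Rebuild(i)$ computes $O(p_is)$ distances and sorts $O(p_i)$ points, which takes $O(p_is)$ time. It is called at most $T/p_i$ times. Summing over the $L$ layers gives part~(iii). \qed

\begin{remark}\label{rem:n}
If $n$ is not given, work in phases. A phase that begins with $n_0$ points lasts for $\lfloor n_0/2\rfloor+1$ updates. It uses a fresh copy of the algorithm with $n:=2n_0+2$, into which the $n_0$ points are first inserted. These insertions, and the removal of at most $n_0$ old centers, are charged to the preceding phase, which had at least $n_0/3$ updates. The amortized time and recourse grow by a constant factor, and $n=\Theta(|V|+1)$ throughout.
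\end{remark}

\section*{Conclusions and Future Work}

One level of slack in the choice of centers replaces dynamic MIS in the proof of the theorem of \cite{BCFLP25}. The slack costs a factor of $2$ in Theorem~\ref{thm:core}. We do not settle whether the rule without slack has constant amortized recourse, as suggested in \cite{LHG24}. It would also be interesting to find an equally short proof of the worst-case bounds of \cite{GS26}.

\appendix
\section{State-of-the-Art for Dynamic $k$-Center}\label{app:table}

The table lists fully dynamic algorithms with constant recourse in general metrics. Recourse is measured by symmetric difference, so a swap counts twice. In the last three rows, the ratio holds with high probability.

\begin{center}\small
\begin{tabular}{@{}lccccc@{}}
\toprule
Reference & Ratio & Update time & Recourse & Type of bounds & Adversary\\
\midrule
\cite{LHG24} & $24$ & $\tilde O(\mathrm{poly}(n))$ & $4$ & worst-case & adaptive\\
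\cite{FS25} & $50$ & $\tilde O(\mathrm{poly}(n))$ & $2$ & worst-case & adaptive\\
\cite{BCFLP25} & $20$ & $O(k\log^5n\log\Delta)$ & $O(1)$ & expected amortized & oblivious\\
\cite{GS26} & $O(1)$ & $\tilde O(k)$ & $O(1)$ & worst-case & adaptive\\
Theorem~\ref{thm:main} & $20$ & $O(k\log^3n\log\Delta)$ & $8$ & amortized & adaptive\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
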